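\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\step}[2]{\par\bigskip\noindent(#1) \emph{#2}\par\bigskip}
\renewcommand{\proofname}{\textbf{\textup{Proof}}}

\title{When all directed cycles have comparable lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{girth} of a digraph is the length of its shortest directed cycle. Berger, Carter and Seymour recently showed how to test whether every directed cycle has exactly this length, by studying edge-weightings that give every directed cycle weight one. Can we test whether some directed cycle is at least $k$ times as long as the girth? For undirected graphs this is fixed-parameter tractable, but for digraphs no polynomial-time algorithm seems to have been known even for $k=2$. We prove that:
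\begin{itemize}
\item for every fixed $k$, the problem can be solved in polynomial time; and
\item unlike the undirected problem, it is W[1]-hard with parameter $k$.
\end{itemize}
We also show that testing for a directed cycle at least $d$ edges longer than the girth is fixed-parameter tractable in $d$.
\end{abstract}

\section{Introduction}

We work with finite digraphs, and write \emph{dipath} and \emph{dicycle} for directed path and directed cycle. Length is the number of edges, and $n$ denotes the number of vertices plus edges of the input digraph. Suppose that a digraph $G$ has a set $F$ of edges such that every dicycle contains exactly one member of $F$. Then it is easy to find a longest dicycle: the digraph $G\setminus F$ is acyclic, so for each edge $uv\in F$ we can compute a longest dipath of $G\setminus F$ from $v$ to $u$.

Digraphs with such a set are called \emph{weightable}, and Berger, Carter and Seymour~\cite{BCS} determined their structure. They include all digraphs in which the dicycles have equal length. In fact, as we will see, it is enough that every dicycle is shorter than $3/2$ times the girth. Beyond $3/2$ the set $F$ need not exist. Does the question ``is there a dicycle of length at least $k$ times the girth?'' then become hard?

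If the girth $g$ is bounded, the answer is no, because dicycles of length at least $L$ can be found in time $2^{O(L)}n^{O(1)}$~\cite{FLPS}, improving~\cite{GN}. But for large $g$ this is exponential in $g$. For undirected graphs, Fomin, Golovach, Lokshtanov, Panolan, Saurabh and Zehavi~\cite{mult} proved that testing for a cycle of length at least $kg$ is fixed-parameter tractable in $k$. As far as we know the directed problem has been open for every $k\ge2$, and the only case that has been treated is the test for a dicycle of length more than $g$, which follows from~\cite{BCS}.

There has been recent progress on related questions about paths. One can now find a next-to-shortest dipath~\cite{CWZ,Li}, and $k$ disjoint shortest dipaths for fixed $k$~\cite{Amiri,CQW,LRS}, in polynomial time. But the dicycle we seek need not be a union of a few shortest dipaths, and its length need not be bounded in terms of $k$ and $g$.

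Our main result is the following.

\begin{thm}\label{main}
There is an algorithm that, given a digraph $G$ of girth $g$ and integers $k\ge2$ and $L\le kg$, outputs a shortest dicycle of length at least $L$, or decides that there is none. Its running time is $n^{O(k^4\log k)}$.
\end{thm}

The proof has two parts, depending on the length of the answer. When it is at most a constant times $g$, we can even prescribe it:

\begin{thm}\label{exact}
There is an algorithm that, given a digraph $G$ of girth $g$ and integers $K\ge2$ and $\ell\le Kg$, outputs a dicycle of length exactly $\ell$, or decides that there is none. Its running time is $n^{O(K^2\log K)}$.
\end{thm}

For instance, Hamiltonicity can be tested in polynomial time in digraphs whose girth is a fixed fraction of the number of vertices. To prove~\ref{exact} we use a relaxation of weightability: we find a set of edges that meets the desired dicycle a bounded number of times, and whose deletion leaves something that can be searched as if it were acyclic. When the answer is much longer than $g$, we show instead that a long stretch of it can be rebuilt from arbitrary shortest dipaths.

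The exponent in~\ref{main} has to grow with $k$, under the usual assumptions:

\begin{thm}\label{hard}
Deciding whether a digraph of girth $g$ has a dicycle of length at least $kg$ is W[1]-hard with parameter $k$. If the exponential time hypothesis holds, it cannot be done in time $f(k)n^{o(\sqrt k)}$ for any computable $f$.
\end{thm}

We do not know the right exponent between those of~\ref{main} and~\ref{hard}. The additive problem is easier:

\begin{thm}\label{additive}
Given a digraph of girth $g$ and an integer $d\ge1$, one can decide in time $2^{O(d)}n^{O(1)}$ whether it has a dicycle of length at least $g+d$.
\end{thm}

\section{Preliminaries}

If $P$ is a dipath or dicycle, $|P|$ is its length and $P[u,v]$ is its subpath from $u$ to $v$. Walks are directed. We write $d(u,v)$ for the length of a shortest dipath from $u$ to $v$, or $\infty$ if there is none. We often use that a closed walk of positive length contains a dicycle, and so has length at least the girth.

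A \emph{ball} is a set of one of the forms
\[B^+(v,r)=\{z:d(v,z)\le r\},\qquad B^-(v,r)=\{z:d(z,v)\le r\}.\]
The first is an \emph{out-ball} and the second an \emph{in-ball}. When the girth $g$ is at least $8$ we set $\delta=\lfloor g/8\rfloor$. Thus $g/16\le\delta\le g/8$.

\section{Known results}

A \emph{weighting} is a map $w:E(G)\to\mathbb R$ under which every dicycle has total weight one. A triple $u,v,x$ of distinct vertices is \emph{bad} if two dicycles pass through them in opposite cyclic orders. The following collects what we need from~\cite{BCS}.

\begin{thm}\label{bcs}
A digraph has a weighting if and only if it has a $0/1$-valued weighting, and if and only if it has no bad triple. In polynomial time one can find a weighting or decide that none exists. If $w$ is a weighting of a strongly connected digraph, then around every cycle of the underlying graph, the signed sum of $w$ is an integer.
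\end{thm}

We also need a theorem of Fomin, Lokshtanov, Panolan and Saurabh~\cite{FLPS}:

\begin{thm}\label{fpt}
One can decide in time $2^{O(L)}n^{O(1)}$ whether a digraph has a dicycle of length at least $L$.
\end{thm}

For~\ref{hard} we use the problem \emph{grid tiling with $\le$}. Its input consists of integers $m,N$ and sets $S_{x,y}\subseteq\{1,\dots,N\}^2$ for $1\le x,y\le m$. It asks for pairs $(a_{x,y},b_{x,y})\in S_{x,y}$ such that $a_{x,y}\le a_{x,y+1}$ and $b_{x,y}\le b_{x+1,y}$ whenever these are defined. The following is Theorem 14.30 of~\cite{book}, with the coordinates exchanged.

\begin{thm}\label{tiling}
Grid tiling with $\le$ is W[1]-hard with parameter $m$. If the exponential time hypothesis holds, it has no $f(m)N^{o(m)}$ algorithm for any computable $f$.
\end{thm}

\section{Ratios below $3/2$}

\begin{thm}\label{threehalves}
In polynomial time, given a digraph $G$ of girth $g$, one can either find a longest dicycle or conclude that some dicycle has length at least $3g/2$.
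\end{thm}
\begin{proof}
Suppose that $G$ has no weighting. By~\ref{bcs} there are dicycles $C,C'$ that pass through some $u,v,x$ in opposite orders. Together they split into three closed walks,
\[C[u,v]\cup C'[v,u],\qquad C[v,x]\cup C'[x,v],\qquad C[x,u]\cup C'[u,x].\]
Hence $|C|+|C'|\ge3g$, and the second outcome holds.

So we may assume that we have a weighting $w$, and (working in each strong component) that $G$ is strongly connected. Fix a vertex $r$, and let $\pi(v)$ be the minimum weight of a dipath from $r$ to $v$. This can be computed, since no dicycle has negative weight. Then $w'(uv)=w(uv)+\pi(u)-\pi(v)$ is a nonnegative weighting that vanishes on a spanning tree. It is integral by~\ref{bcs}, and is at most one since every edge lies in a dicycle. Thus every dicycle has exactly one edge with $w'=1$, and we find a longest dicycle as in the introduction. This proves~\ref{threehalves}.
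\end{proof}

\begin{proof}[\textbf{\textup{Proof of~\ref{additive}}}]
If $g\ge2d$ then $g+d\le3g/2$, and we use~\ref{threehalves}. Otherwise $g+d<3d$, and we use~\ref{fpt}. This proves~\ref{additive}.
\end{proof}

Two examples show what goes wrong for larger ratios. First, take a cycle of length $c\ge3$ and replace each edge by two opposite edges. The dicycles have lengths $2$ and $c$ only. With $c=3$ this shows that the ratio $3/2$ does not imply weightability. With $c$ large it shows that the shortest long dicycle can be arbitrarily longer than the girth.

Second, take a dicycle of length $g$, and add a vertex $u$ with an edge to each of its vertices and a vertex $v$ with an edge from each of them. Every edge lies on a dipath of length at most three from $u$ to $v$, and yet there is a dicycle. So we cannot expect the short dipaths between two given vertices to form an acyclic digraph.

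\section{A path lemma}

Fortune, Hopcroft and Wyllie~\cite{FHW} find disjoint paths in an acyclic digraph by moving pebbles in a topological order. We need a version with no such order, in which the girth is what keeps the pebbles moving.

\begin{thm}\label{pebble}
Let $H$ be a digraph with at most $n$ vertices and edges, and with no dicycle of length less than $g$, where $g\le n$. Let $s_i,t_i\in V(H)$ and let $\ell_i\ge0$ be integers, for $1\le i\le p$, with $\ell_1+\dots+\ell_p<g$. In time $n^{O(p)}$ one can find vertex-disjoint dipaths $P_1,\dots,P_p$, where $P_i$ is from $s_i$ to $t_i$ and has length $\ell_i$, or decide that there are none.
\end{thm}
\begin{proof}
We may assume that $s_1,\dots,s_p$ are distinct. A \emph{position} is a sequence $(a_i,r_i)_{1\le i\le p}$, where the $a_i$ are distinct vertices and $0\le r_i\le\ell_i$. We think of pebble $i$ as being at $a_i$ with $r_i$ steps left. It is \emph{free} if $r_i>0$ and $d(a_j,a_i)>r_j$ for all $j\ne i$, where distances are taken in $H$. A \emph{move} takes a free pebble $i$ to an unoccupied out-neighbour and reduces $r_i$ by one. There are $n^{O(p)}$ positions. So it suffices to show that the paths exist if and only if some sequence of moves leads from $(s_i,\ell_i)_i$ to $(t_i,0)_i$.

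Suppose there is such a sequence. Each pebble traces a walk of length less than $g$, and therefore a dipath. If pebble $j$ visits a vertex $z$ after pebble $i$ has left it, then $d(a_j,z)\le r_j$ at the moment when $i$ leaves, and so $i$ was not free. Thus the dipaths are disjoint.

Conversely, suppose the paths exist, and move the pebbles along them for as long as possible. Suppose we stop with some $r_i>0$. Then no pebble is free, so for each $i$ with $r_i>0$ there exists $j\ne i$ with $d(a_j,a_i)\le r_j$. Here $r_j>0$, because $a_j\ne a_i$. Consequently there is a cyclic sequence of at least two distinct pebbles in which each pebble $j$ can reach the next in at most $r_j$ steps. This gives a closed walk of positive length at most $\sum_jr_j<g$, a contradiction. This proves~\ref{pebble}.
\end{proof}

\section{Dicycles of moderate length}

Let $(X_1,\dots,X_m)$ be an ordered partition of $V(G)$. An edge is \emph{backward} if its tail is in $X_i$ and its head is in $X_j$ for some $j<i$. A \emph{split} replaces one part $Y$ by the two consecutive parts $Y\cap B$ and $Y\setminus B$, in either order, where $B$ is a ball of $G$. Empty parts are discarded. We can list all ordered partitions obtained from $(V(G))$ by at most $s$ splits in time $n^{O(s)}$.

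The backward edges will play the role of the edges of weight one. Cutting along balls in this way goes back to Seymour~\cite{Sey}, and choosing between a light in-ball and a light out-ball is used in~\cite{BNW}. The point below is that the \emph{number} of balls is bounded, so the algorithm can guess them.

\begin{thm}\label{partition}
Let $G$ have girth $g\ge8$, let $K\ge2$ be an integer, and let $\rho=\lceil\log_{3/2}K\rceil$. Let $C$ be a dicycle of length at most $Kg$. Then there is an ordered partition, obtained from $(V(G))$ by at most $32K^2\rho$ splits, such that each part contains at most $g$ vertices of $C$, and at most $512K^2\rho$ edges of $C$ are backward.
\end{thm}
\begin{proof}
We first deal with a single part.

\step{1}{Let $X$ be a part of an ordered partition, containing $\mu>g$ vertices of $C$. With at most $32K$ splits we can replace $X$ by parts that each contain at most $2\mu/3$ vertices of $C$, creating at most $32K\mu/\delta$ new backward edges of $C$.}

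Call a ball \emph{light} if it contains at most $2\mu/3$ vertices of $X\cap V(C)$. Since $4\delta<g$, the balls $B^+(v,2\delta)$ and $B^-(v,2\delta)$ have only $v$ in common. Since $(\mu+1)/2\le2\mu/3$, one of them is light.

Partition $V(C)$ into at most $16K$ subpaths, each with at most $\delta$ vertices. Let $v_1,\dots,v_s$ be one of them, in order. Choose $j\le s$ maximum such that $B^+(v_j,2\delta)$ is not light, with $j=0$ if there is no such index. If $j\ge1$, then $B^-(v_j,2\delta)$ is light, and $B^-(v_j,\delta)$ contains $v_1,\dots,v_j$. If $j<s$, then $B^+(v_{j+1},2\delta)$ is light, and $B^+(v_{j+1},\delta)$ contains $v_{j+1},\dots,v_s$. So $V(C)$ is covered by at most $32K$ balls of radius $\delta$, each of which is still light when its radius is raised to $2\delta$.

At most $\mu$ edges of $C$ have both ends in $X$. An edge $xy$ leaves $B^+(v,r)$ for at most one integer $r$, because $d(v,y)\le d(v,x)+1$. Similarly, it enters $B^-(v,r)$ for at most one $r$. Hence we can give each of our balls a radius in $\{\delta,\dots,2\delta-1\}$ such that at most $\mu/\delta$ of these edges leave it (for an out-ball) or enter it (for an in-ball).

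Start with $Y=X$, and take the balls $B$ in turn. Split $Y$, putting $Y\cap B$ after $Y\setminus B$ if $B$ is an out-ball and before it otherwise, and continue with $Y\setminus B$ in place of $Y$. Each split creates at most $\mu/\delta$ backward edges of $C$. Each part split off lies in a light ball, and what remains at the end contains no vertex of $C$. This proves (1).

\bigskip
Now perform $\rho$ rounds, in each of which we apply (1) to every part containing more than $g$ vertices of $C$. There are fewer than $K$ such parts. So a round uses at most $32K^2$ splits, and creates at most $32K\cdot Kg/\delta\le512K^2$ backward edges of $C$. After $j$ rounds, each part contains at most $\max(g,(2/3)^jKg)$ vertices of $C$. This proves~\ref{partition}.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of~\ref{exact}}}]
If $g<8$, we try all sequences of $\ell\le7K$ edges. So let $g\ge8$, and let $\rho$ be as in~\ref{partition}. We try every ordered partition $(X_1,\dots,X_m)$ obtained by at most $32K^2\rho$ splits, and every sequence of edges $t_1s_2,\,t_2s_3,\dots,t_ps_1$ with $1\le p\le512K^2\rho$. For each choice we look for vertex-disjoint dipaths $P_i$ from $s_i$ to $t_i$ ($1\le i\le p$) such that
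\begin{itemize}
\item they contain no backward edge;
\item together they have at most $g$ vertices in each part; and
\item together they have exactly $\ell$ vertices.
\end{itemize}
Such paths and the $p$ chosen edges form a dicycle of length $\ell$. Conversely, if there is a dicycle $C$ of length $\ell$, then the paths exist for some choice. To see this, take the partition of~\ref{partition}, and the backward edges of $C$ (or any one edge of $C$ if none is backward).

We find the paths one part at a time. For $0\le j\le m$, a \emph{$j$-record} is a tuple $(x_1,\dots,x_p,\lambda)$ for which there are vertex-disjoint dipaths $Q_1,\dots,Q_p$ of $G[X_1\cup\dots\cup X_j]$, possibly null, with the following properties. They satisfy the first two bullets, they have $\lambda$ vertices in total, and for each $i$ either
\begin{itemize}
\item $x_i$ is a special symbol $*$, and $Q_i$ is from $s_i$ to $t_i$; or
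\item $x_i\in X_{j+1}\cup\dots\cup X_m$, and $Q_i$ followed by $x_i$ is a dipath starting at $s_i$.
\end{itemize}
The only $0$-record is $(s_1,\dots,s_p,0)$, and we must decide whether $(*,\dots,*,\ell)$ is an $m$-record.

Since no backward edge is used, the $j$-records arise from the $(j-1)$-records as follows. For the indices $i$ with $x_i\in X_j$, choose vertex-disjoint dipaths of $G[X_j]$ starting at these vertices $x_i$, with at most $g$ vertices in total, and add that total to $\lambda$. Then replace each such $x_i$ by an out-neighbour, in a later part, of the last vertex of its path, or by $*$ if that last vertex is $t_i$. The lengths of these dipaths sum to less than $g$. So we can try all choices of last vertices and lengths, and test each by~\ref{pebble}. This takes time $n^{O(p)}$, and the total time is $n^{O(K^2\log K)}$. This proves~\ref{exact}.
\end{proof}

\section{Very long dicycles}

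Now suppose that the shortest dicycle $C$ of length at least $L$ is far longer than $L$. We would like to guess a few vertices on a stretch of $C$ and join them by shortest dipaths. The danger is that one of these shortest dipaths goes the wrong way, all around $C$, by a series of backward jumps. This can happen, but not in two distant places.

\begin{thm}\label{stretch}
Let $G$ have girth $g\ge8$, and let $g\le L\le kg$. Let $C$ be a shortest dicycle of length at least $L$, and suppose that its length $c$ is at least $65kL$. Then $C$ has a subpath $S$ of length $L$ with the following property. For every subpath $C[v,u]$ of $S$ of length between $1$ and $\delta$, every shortest dipath from $v$ to $u$ has length $|C[v,u]|$ and meets $C$ only in vertices of $C[v,u]$.
\end{thm}
\begin{proof}
Number the vertices of $C$ in order by the integers modulo $c$. A \emph{jump} is a dipath of positive length with both ends in $V(C)$ and no internal vertex in $V(C)$. In particular, the edges of $C$ are jumps. Let $J$ be a jump from $x$ to $y$, and let $a=|C[x,y]|$. Its \emph{shift} is defined to be $a$ if $|J|\ge a$, and $a-c$ otherwise.

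\step{1}{The shift $\sigma$ of a jump $J$ from $x$ to $y$ satisfies $\sigma\equiv y-x \pmod c$ and $-L<\sigma\le|J|$.}

This is clear if $|J|\ge a$. Otherwise $J\cup C[y,x]$ is a dicycle of length $|J|+c-a<c$, so its length is less than $L$, by the choice of $C$. This proves (1).

\bigskip
Let $1\le|C[v,u]|\le\delta$, and let $R$ be a shortest dipath from $v$ to $u$. It is a concatenation of jumps. The sum of their shifts is congruent to $|C[v,u]|$ modulo $c$, and is at most $|R|\le|C[v,u]|$. If the sum equals $|C[v,u]|$, then each of the jumps has shift equal to its length, and $R$ is as in the theorem. Otherwise the sum is at most $|C[v,u]|-c$, and we say that $R$ \emph{wraps}.

Let $h=\lfloor c/2\rfloor$; then $h,c-h\ge32kL$. Suppose that neither $C[0,L]$ nor $C[h,h+L]$ can serve as $S$. Then for $i=1,2$ there is a dipath $R_i$ from $v_i$ to $u_i$, of length at most $\delta$, that wraps, where
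\[0\le v_1<u_1\le L,\qquad h\le v_2<u_2\le h+L.\]
We give each vertex of $R_i$ an integer \emph{height} on $R_i$. The first vertex of $R_1$ has height $c+v_1$, and that of $R_2$ has height $v_2$. At the end of each jump the height changes by the shift of that jump, and it does not change elsewhere. So the last vertex of $R_1$ has height at most $L$, and that of $R_2$ has height at most $h+L-c$. By (1):
\begin{itemize}
\item the height of a vertex of $C$ on $R_i$ is congruent to its number;
\item the height of a vertex of $R_i$ exceeds that of an earlier vertex by at most $\delta$; and
\item if a subpath of $R_i$ starts at height more than $t$ and ends at height at most $t$, then its first vertex of height at most $t$ belongs to $C$ and has height more than $t-L$.
\end{itemize}

\step{2}{If $z$ belongs to both $R_1$ and $R_2$, then the difference of its two heights is within $2L$ of a multiple of $c$.}

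We may assume that $z\notin V(C)$. Let the jump of $R_1$ containing $z$ start at $x$, and let the jump of $R_2$ containing $z$ be from $x'$ to $y'$. The two heights of $z$ are congruent to $x$ and $x'$. Either $x=y'$, or $R_1[x,z]\cup R_2[z,y']$ includes a jump from $x$ to $y'$ of length at most $2\delta$. By (1), each of $y'-x$ and $y'-x'$ is congruent to an integer in $(-L,2\delta]$. Since $2\delta<L$, this proves (2).

\bigskip
Let $a_1$ be the first vertex of $R_1$ of height at most $h+L$. Let $R_1^-$ be the subpath of $R_1$ up to $a_1$, and let $R_1^+$ be the subpath from $a_1$ to the first vertex of height at most $L$. Let $a_2$ be the first vertex of $R_2$ of height at most $L$. Let $R_2^-$ be the subpath of $R_2$ up to $a_2$, and let $R_2^+$ be the subpath from $a_2$ to the first vertex of height at most $h+L-c$. Then $a_1,a_2$ are distinct vertices of $C$, and:
\begin{itemize}
\item all heights on $R_1^+$ and $R_2^-$ lie in $(0,h+2L]$; and
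\item all heights on $R_1^-$ and $R_2^+$ are congruent to integers in $(h,c+2L]$.
\end{itemize}

\step{3}{We may assume that every dipath from $V(R_1^+)$ to $V(R_2^-)$ has length at least $g/4$. In particular, $R_1^+$ and $R_2^-$ are vertex-disjoint.}

Let $\alpha$ be the distance from $V(R_1^+)$ to $V(R_2^-)$, and let $\beta$ be the distance from $V(R_2^+)$ to $V(R_1^-)$. There is a closed walk through $a_1$ and $a_2$ of length at most $2\delta+\alpha+\beta$, and so $\alpha+\beta\ge3g/4$. Subtracting $h$ from all vertex numbers exchanges the roles of $R_1$ and $R_2$, exchanges $\alpha$ and $\beta$, and replaces $h$ by $c-h$. From now on we use only that $h,c-h\ge32kL$, so we may assume that $\alpha\ge g/4$. This proves (3).

\bigskip
Thus it is expensive to cross from $R_1^+$ to $R_2^-$. We will cross many times, and so obtain a long dicycle.

\step{4}{There is a dipath $Q$ of length at least $L$, from a vertex $q$ of $R_1^+$ to a vertex $q'$ of $R_2^-$, such that:
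\begin{itemize}
\item $Q$ consists of subpaths of $R_1^+$ and $R_2^-$, with all heights in $[5L,h-5L]$, together with fewer than $8k$ subpaths of $C[5L,h-5L]$, each of length at most $2L$; and
\item $Q$ contains no vertex of $R_1^+$ before $q$, and no vertex of $R_2^-$ after $q'$.
\end{itemize}}

Let $m=8k-1$. For $1\le i\le m$, let $w_i=h-(5+3i)L$ and $W_i=C[w_i,w_i+2L]$. These are subpaths of $C[6L,h-6L]$, and consecutive ones are separated by a gap of length $L$. Each of $R_1^+,R_2^-$ contains a vertex of $C$ with number in $(w_i,w_i+L]$, and one with number in $(w_i+L,w_i+2L]$. Hence $W_i$ has a subpath $Z_i$, with no internal vertex in $R_1^+\cup R_2^-$, that goes from $R_1^+$ to $R_2^-$ if $i$ is odd, and from $R_2^-$ to $R_1^+$ if $i$ is even.

Each $Z_i$ has one end on $R_1^+$ and one on $R_2^-$, and the heights of these ends equal their numbers. Since $L>\delta$, on each of $R_1^+,R_2^-$ the ends of $Z_1,\dots,Z_m$ occur in this order. Let $Q$ follow $Z_1$, then $R_2^-$ to the start of $Z_2$, then $Z_2$, then $R_1^+$ to the start of $Z_3$, and so on, finishing with $Z_m$. Then $Q$ is a dipath. Each of its vertices on $R_1^+$ or $R_2^-$ has height in $[6L-\delta,h-6L+\delta]$, so both bullets hold. There are $4k$ odd values of $i$, and so $|Q|\ge kg\ge L$ by (3). This proves (4).

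\bigskip
The path $R_2^+$ contains a vertex $x'$ of $C$ with number in $(h+2L,h+3L]$, and $R_1^-$ contains a vertex $x$ of $C$ with number in $(h+3L,h+4L]$. Let $T$ be the walk formed by $R_2[q',x']$, $C[x',x]$ and $R_1[x,q]$.

We claim that no internal vertex of $T$ is in $Q$. For its vertices on $R_1^+$ and $R_2^-$, this is the second bullet of (4). The vertices of $C[x',x]$ are not in $Q$, since every vertex of $C$ in $Q$ has number in $[5L,h-5L]$. Finally, modulo $c$, the heights on $R_1^-$ and $R_2^+$ are at distance at least $3L$ from $[5L,h-5L]$. So by (2) and the first bullet of (4), these two paths do not meet $Q$. This proves the claim.

Hence $Q\cup T$ includes a dicycle containing $Q$. Its length is at least $L$, and at most
\[|R_1|+|R_2|+8k\cdot2L\le(16k+1)L<c,\]
contrary to the choice of $C$. This proves~\ref{stretch}.
\end{proof}

\section{The algorithm}

Given a dipath $P$ of positive length, we can find a shortest dicycle containing $P$, if there is one: delete the interior of $P$, and take a shortest dipath from its last vertex to its first. Closing up a suitable dipath like this is the standard way to find long dicycles~\cite{GN,FLPS}.

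\begin{proof}[\textbf{\textup{Proof of~\ref{main}}}]
We may assume that $L>g$, since otherwise a shortest dicycle is the answer. If $g<8$, we close up every dipath with $L\le7k$ vertices and output the shortest result. So let $g\ge8$.

First apply~\ref{exact}, with $K=65k^2$, to each $\ell$ with $L\le\ell\le\min(n,Kg)$, in increasing order. If this finds a dicycle, we output it.

Otherwise, fix a shortest dipath from $u$ to $v$ for every pair with $d(u,v)<\infty$. For every sequence of at most $16k+1$ vertices, concatenate the fixed dipaths between consecutive terms, if they exist. If the result is a dipath of length $L$, close it up. Output the shortest dicycle found, and if none is found, report that there is none. The total time is $n^{O(k^4\log k)}$.

Every dicycle found has length at least $L$. Suppose that $C$ is a shortest dicycle of length at least $L$, and that the first stage failed. Then $|C|>65k^2g\ge65kL$. Let $S$ be as in~\ref{stretch}, from $s$ to $t$ say. Since $L\le16k\delta$, we can divide $S$ into at most $16k$ subpaths of length at most $\delta$. For the sequence of their ends, the algorithm forms a walk $P$ from $s$ to $t$, of length $L$, that meets $C$ only in vertices of $S$.

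If $P$ repeats a vertex, then it includes a shorter dipath from $s$ to $t$. With $C[t,s]$, this makes a dicycle that is shorter than $C$ and has length at least $|C|-L\ge L$, which is impossible. So $P$ is a dipath, and $P\cup C[t,s]$ is a dicycle of length $|C|$. Hence the algorithm finds a dicycle of this length. This proves~\ref{main}.
\end{proof}

We deduce a test for approximate weightings. Its case $k=1$ is the test of~\cite{BCS}, restricted to integer weights.

\begin{thm}\label{weights}
For each fixed $k\ge1$, one can decide in polynomial time, given $w:E(G)\to\mathbb Z$, whether every dicycle of $G$ has weight in $\{1,\dots,k\}$.
\end{thm}
\begin{proof}
We may assume that $G$ is strongly connected and has a dicycle. By shortest-path computations we can check that every dicycle has positive weight. As in the proof of~\ref{threehalves}, we can then make $w$ nonnegative without changing the weight of any dicycle. If now some edge has weight more than $k$, the answer is no.

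Otherwise let $\nu=|V(G)|$, and replace each edge $e$ by a dipath of length $\nu w(e)+1$. A dicycle of weight $j$ acquires a length in $(j\nu,(j+1)\nu]$. So the new digraph has girth more than $\nu$, and we apply~\ref{main} to it, with $k+1$ in place of $k$ and $L=(k+1)\nu+1$. This proves~\ref{weights}.
\end{proof}

\section{Hardness}

Finding $k$ disjoint dipaths with prescribed ends in an acyclic digraph is W[1]-hard~\cite{Sli}, and our grids are modelled on those in Chitnis's proof~\cite{Chi} for planar acyclic digraphs. The extra difficulty here is that we cannot prescribe which source is joined to which sink. We can only demand that the paths close up into a single dicycle.

\begin{proof}[\textbf{\textup{Proof of~\ref{hard}}}]
Take an instance of grid tiling with $\le$, and draw an $m\times m$ array of square \emph{cells}. In cell $(x,y)$ draw $N$ vertical lines directed upwards, numbered from the left, and $N$ horizontal lines directed to the right, numbered from the bottom. Put a vertex at each end of each line. Where vertical line $a$ meets horizontal line $b$, put a common vertex if $(a,b)\notin S_{x,y}$, and otherwise let the two lines cross without a vertex. Regard each line as a dipath.

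For each side of a cell add a \emph{comb}, which is a dipath with vertices
\[s,\ o_N,\ i_N,\ o_{N-1},\ i_{N-1},\ \dots,\ o_1,\ i_1,\ t\]
in this order. Adjacent cells share the comb of their common side. Add an edge to $i_a$ from the end of the $a$th line arriving at that side, and an edge from $o_a$ to the start of the $a$th line leaving it. Delete $t$ from the combs on the bottom and left borders of the array, and delete $s$ from those on the top and right borders. The remaining vertices $s$ and $t$ are the \emph{sources} and \emph{sinks}. This digraph $D$ is acyclic.

Each cell $(x,y)$ has two \emph{pairs}. The pair $V_{x,y}$ consists of the source below it and the sink above it, and $H_{x,y}$ consists of the source on its left and the sink on its right. List the $k=2m^2$ pairs row by row, with row $y$ in the order
\[H_{1,y},\dots,H_{m,y},V_{m,y},\dots,V_{1,y}.\]
Write the $j$th pair as $(s_j,t_j)$, and add \emph{return edges} $t_js_{j+1}$ for $1\le j\le k$, where $s_{k+1}=s_1$.

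Choose integers $\tau(v)$, strictly increasing along the edges of $D$, with $\tau=0$ on the sources and $\tau=|V(D)|$ on the sinks, and with all values between these. Replace each edge $uv$ of $D$ by a dipath of length $\tau(v)-\tau(u)$. Let $g=|V(D)|+1$, and add a disjoint dicycle of length $g$. A dicycle with $j\ge1$ return edges has length $jg$. So the resulting digraph has girth $g$, and it has a dicycle of length at least $kg$ if and only if some dicycle contains every return edge. In what follows we ignore the subdivision.

Suppose the tiling instance has a solution. In cell $(x,y)$, join $V_{x,y}$ through vertical line $a_{x,y}$, and $H_{x,y}$ through horizontal line $b_{x,y}$. These two lines have no common vertex. In each comb the two paths that use it are disjoint, because of the inequalities. So we obtain a dicycle through all the return edges.

Conversely, let $C$ contain all the return edges. Deleting them leaves $k$ disjoint dipaths of $D$ from the sources to the sinks. For a comb $Z$, let $f(Z)$ be the number of edges of $C$ between $Z$ and an adjacent cell. If $Z$ is on the border then $f(Z)=1$. Otherwise $Z$ has one source and one sink, and so the number is the same for both its cells.

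\step{1}{Every comb $Z$ has $f(Z)=1$.}

If $Z$ lies between cells $(x,y)$ and $(x+1,y)$, then a return edge goes from its sink to its source. So $f(Z)\ge1$, for otherwise $C$ would consist of $Z$ and this edge. In each cell, the values of $f$ on the left and bottom have the same sum as those on the right and top. Summing over a column of cells, and using induction on $x$, we see that the $m$ combs on the right of column $x$ have values summing to $m$. Hence they all have value one. It follows that each cell has equal values on its bottom and top, and this proves (1).

\bigskip
Consider a comb not on the border. By (1) one path enters it, at $i_a$ say. So the path starting at its source leaves before $i_a$, at some $o_{a'}$ with $a'\ge a$. This is the only exit used, and so the entering path ends at the sink. Consequently each of the $k$ paths passes through exactly one cell. In each cell the two paths either join its two pairs correctly, or exchange their sinks.

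\step{2}{No cell exchanges its sinks.}

Suppose some cell does, and choose one whose pairs have positions $i<j$ in the list with $j-i$ minimum. By the order of the list, every pair strictly between them belongs to a cell with both its pairs strictly between them, and so is joined correctly. Thus $C$ goes from $s_j$ to $t_i$, then through $s_{i+1},t_{i+1},\dots,s_{j-1},t_{j-1}$, and back to $s_j$. It therefore misses $s_i$, a contradiction. This proves (2).

\bigskip
So in each cell $(x,y)$ one path goes from bottom to top, and a disjoint path goes from left to right. They cross in the drawing, necessarily at some point $(a_{x,y},b_{x,y})\in S_{x,y}$. Paths only move upwards and to the right. Hence the first path enters on a line numbered at most $a_{x,y}$, and leaves on a line numbered at least $a_{x,y}$. The same holds for the second path and $b_{x,y}$. Together with the inequality $a'\ge a$ in each comb, this shows that these pairs solve the tiling instance.

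The digraph has size polynomial in $m$ and $N$, and $k=2m^2$, so the result follows from~\ref{tiling}. This proves~\ref{hard}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Amiri} S. Amiri, ``Directed $k$ disjoint shortest paths is polynomial for every fixed $k$'', arXiv:2611.36595.
\bibitem{BCS} E. Berger, D. Carter and P. Seymour, ``When all directed cycles have the same weight'', arXiv:2601.12746.
\bibitem{BNW} A. Bernstein, D. Nanongkai and C. Wulff-Nilsen, ``Negative-weight single-source shortest paths in near-linear time'', \emph{Proc. FOCS}, 2022.
\bibitem{CQW} Y. Cao, H. Qi and H. Wang, ``Directed $k$-disjoint shortest paths in polynomial time'', arXiv:2611.34013.
\bibitem{CWZ} K. Chen, N. Wein and Y. Zhang, ``A polynomial-time algorithm for the next-to-shortest path problem on positively-weighted directed graphs'', preprint, 2025.
\bibitem{Chi} R. Chitnis, ``A tight lower bound for edge-disjoint paths on planar DAGs'', arXiv:2101.10742.
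\bibitem{book} M. Cygan, F. V. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh, \emph{Parameterized Algorithms}, Springer, 2015.
\bibitem{mult} F. V. Fomin, P. A. Golovach, D. Lokshtanov, F. Panolan, S. Saurabh and M. Zehavi, ``Multiplicative parameterization above a guarantee'', \emph{ACM Trans. Comput. Theory} 13 (2021).
\bibitem{FLPS} F. V. Fomin, D. Lokshtanov, F. Panolan and S. Saurabh, ``Efficient computation of representative families with applications in parameterized and exact algorithms'', \emph{J. ACM} 63 (2016).
\bibitem{FHW} S. Fortune, J. Hopcroft and J. Wyllie, ``The directed subgraph homeomorphism problem'', \emph{Theoret. Comput. Sci.} 10 (1980), 111--121.
\bibitem{GN} H. N. Gabow and S. Nie, ``Finding a long directed cycle'', \emph{ACM Trans. Algorithms} 4 (2008).
\bibitem{Li} S. Li, ``Local representatives and shortest completions for next-to-shortest paths in directed graphs'', arXiv:2609.22940.
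\bibitem{LRS} W. Lochet, M. S. Ramanujan and S. Saurabh, ``Directed disjoint shortest paths via guillotine cuts'', arXiv:2611.36548.
\bibitem{Sey} P. D. Seymour, ``Packing directed circuits fractionally'', \emph{Combinatorica} 15 (1995), 281--288.
\bibitem{Sli} A. Slivkins, ``Parameterized tractability of edge-disjoint paths on directed acyclic graphs'', \emph{SIAM J. Discrete Math.} 24 (2010), 146--157.
\end{thebibliography}

\end{document}
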